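# LINKED TUBES, ARF INVARIANTS AND THE GEOGRAPHY OF EVEN 4–MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct non–spin even 4–manifolds with prescribed fundamental group and small Euler characteristic. For finite abelian groups of even order with at most three generators, we obtain every pair of Euler characteristic and non–zero signature that the 11/8–conjecture permits. We also prove a conjecture of C. Bohr on Arf invariants of spherically characteristic surfaces.

A 4–manifold is called *even* if its intersection form is even. Its Euler characteristic is then even, and its signature is divisible by eight. We say that a pair $(x,y)$ is *realized* for a group $\Pi$ if there is a non–spin even 4–manifold $X$ with $\pi_1(X)=\Pi$, $\chi(X)=x$ and $\sigma(X)=y$.

P. Teichner [16] proved that every signature divisible by eight occurs if $\Pi$ is finitely presentable and $H_1(\Pi;\mathbb Z)$ has 2–torsion, but his argument does not control $\chi$. C. Bohr [6, Theorem 1] considered the groups $\mathbb Z_n$, $\mathbb Z\oplus\mathbb Z_n$ and $\mathbb Z^3\oplus\mathbb Z_n$ with $n$ even. He realized all pairs with $x$ even, $8\mid y$ and $x\ge \frac{11}{8}|y|+2$. Our first result, proved in section 3, lowers this bound for $y\neq0$ and applies to the product of $\mathbb Z_n$ with any finitely presentable group.

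**Theorem 1.** *Let $n>0$ be even, and let $G$ be the quotient of the fundamental group of a closed oriented 3–manifold by the normal closure of $m\ge1$ elements. If $x$ is even, $y$ is a multiple of eight, $|y|\ge 8m$ and*
$$x\ \ge\ \tfrac{11}{8}|y|+m,$$
*then $(x,y)$ is realized for $\mathbb Z_n\times G$.*

For trivial $G$, this can be read off from the elliptic surfaces with two multiple fibres of multiplicity $n$, see [12]. The circle sum used by R. İ. Baykur, A. Stipsicz and Z. Szabó [2] would extend that case to 3–manifold groups $G$. The new point is that each fibre sum which changes the signature by eight can also impose an arbitrary relation, at no further cost. Related work with different aims concerns spin symplectic manifolds with abelian fundamental group [17] and irreducible even manifolds with fundamental group $\mathbb Z_2$ [1].

The 11/8–conjecture asserts that $b_2\ge\frac{11}{8}|\sigma|$ for spin 4–manifolds. It is still open, and it limits what any construction of even manifolds can be expected to achieve. For the following groups, which include the three families above, we reach or almost reach this limit.

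**Theorem 2.** *Let $\Pi$ be an abelian group with non–trivial 2–torsion. Assume that $\Pi$ is generated by three elements, or that $\Pi=\mathbb Z^2\oplus B$ with $B$ generated by two elements. Let $x$ be even and let $y\ne0$ be a multiple of eight.*

1. *If $x>\frac{11}{8}|y|$, then $(x,y)$ is realized for $\Pi$.*
2. *If $|y|=8$, this condition is also necessary.*
3. *Suppose that the 11/8–conjecture holds. If $\Pi$ is finite, the condition is necessary for every $y$. If $\Pi$ is infinite, then $x\ge\frac{11}{8}|y|$ is necessary.*

Assuming the conjecture, the invariant $\tilde r(\Pi)=\min(\chi-\frac{11}8|\sigma|)$ of [6] therefore equals $1$ for the finite groups in this list, and $0$ or $1$ for the infinite ones. For the latter we cannot decide the pairs on the line $x=\frac{11}{8}|y|$. We make no new claim for signature zero.

The constructions in [6] rest on a result about embedded surfaces, which we also improve. A class $\xi\in H_2(X;\mathbb Z)$ is *spherically characteristic* if $w_2(X)+PD(\xi)\in H^2(X;\mathbb Z_2)$ vanishes on all spherical classes. An embedded surface is *$\pi_1$–null* if its fundamental group maps trivially to $\pi_1(X)$. A $\pi_1$–null surface $F$ in a spherically characteristic class has an Arf invariant. If it vanishes, then $[F]$ is *stably represented* by an embedded sphere, that is, by one in $X\#k(S^2\times S^2)$ for some $k$ [5, Lemma 3].

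Bohr conjectured in [6] that the Arf invariant can always be made zero after stabilization if $[F]$ is not characteristic. He proved this when some spherical class has intersection number one with $F$ [5, Theorem 6]. Using an observation of R. Stong [15], he also proved it when $w_2(X)+PD[F]$ is non–zero on some projective plane [6, Theorem 4]. In section 2 we prove the conjecture in general, with a bound on the number of stabilizations.

**Theorem 3.** *Let $F\subset X$ be a $\pi_1$–null surface whose class $\xi$ is spherically characteristic but not characteristic. Choose a closed surface $\Sigma$, orientable or not, and a map $\Sigma\to X$ on which $w_2(X)+PD(\xi)$ is non–zero. Then there is a $\pi_1$–null surface*
$$F'\subset X\#(1-\chi(\Sigma))(S^2\times S^2)$$
*representing $\xi$, of genus one more than $F$, with $\mathrm{Arf}(F')\ne\mathrm{Arf}(F)$. In particular, $\xi$ is stably represented by an embedded sphere.*

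Such a surface $\Sigma$ always exists, since every class in $H_2(X;\mathbb Z_2)$ is represented by a surface. It is not a sphere, so $\chi(\Sigma)\le1$. As an application, we remove the detectability hypothesis from the general geography results of [6], see Theorems 5 and 6.

Unless the context indicates otherwise, manifolds are smooth, closed, connected and oriented. Surfaces denoted by $\Sigma$ may be non–orientable. We interpret $0(S^2\times S^2)$ as $S^4$.

## 1. Quadratic forms and spin structures on 3–tori

We first recall the Arf invariant from [5, Section 2]. Let $F\subset X$ be $\pi_1$–null and spherically characteristic, and let $c\subset F$ be an embedded circle. Choose an immersed disk $D$ bounded by $c$ which leaves $F$ normally and whose interior is transverse to $F$. Let $e(D)\in\mathbb Z_2$ be the obstruction to extending the normal field of $c$ in $F$ to a nowhere vanishing normal field on $D$. Put
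$$q(c)=e(D)+D\cdot F \mod 2,$$
where only interior intersection points are counted. This is independent of $D$ and defines a quadratic refinement of the intersection form on $H_1(F;\mathbb Z_2)$. Its Arf invariant is $\mathrm{Arf}(F)$. The definition also applies to a disconnected surface with $\pi_1$–null components.

If $X$ is simply connected, the theorem of M. Freedman and R. Kirby [8] states that
$$\mathrm{Arf}(F)=\tfrac18\,(F\cdot F-\sigma(X))\mod 2. \tag{1}$$

Now let $T$ be a torus with trivial normal bundle in a 4–manifold $M$. Choose coordinates $\nu T=S^1\times S^1\times D^2$, and let $P=\partial\nu T$. The three coordinate fields of $P$ and the normal field trivialize $TM|_P$. This trivialization defines the *Lie spin structure* on $P$, which is preserved by linear changes of coordinates. We describe any spin structure on $P$ by its difference
$$\ell\in H^1(P;\mathbb Z_2)=\mathrm{Hom}(H_1(P),\mathbb Z_2)$$
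from the Lie structure. A spin structure extends over $\nu T$ if and only if $\ell(\mu)=1$ for the meridian $\mu$.

Let $E$ be the complement of an open tubular neighborhood of a regular fibre in the rational elliptic surface $E(1)$. It is simply connected, with $\chi(E)=12$ and $\sigma(E)=-8$. It is spin because the fibre is characteristic [11, Section 3.1]. The following fact is well known.

**Lemma 1.** *The spin structure of $E$ restricts to the Lie structure on $\partial E$.*

*Proof.* Otherwise $\ell=1$ on some primitive curve. Attaching $T^2\times D^2$ with this curve as meridian would give a closed spin 4–manifold of signature $-8$, contradicting Rokhlin's theorem. $\square$

The *fibre sum* of $M$ and $E(1)$ along $T$ is obtained by replacing $\nu T$ by $E$, using a linear identification of the boundaries compatible with the orientations. It increases $\chi$ by $12$ and lowers $\sigma$ by $8$. By van Kampen's theorem, it divides $\pi_1(M)$ by the normal closure of the image of $\pi_1(T)$. The use of such sums to impose relations is due to R. Gompf [10].

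## 2. Necklaces and linked tubes

We shall build a torus of Arf invariant one from a cycle of spheres, by tubing its double points together along the edges of $\Sigma$.

**Definition 1.** Let $r\ge1$. A *necklace of length $2r$* in a 4–manifold is a family of oriented embedded spheres $A_i$, $i\in\mathbb Z_{2r}$, whose only intersections are $2r$ distinct transverse double points $p_i\in A_i\cap A_{i+1}$. We write $\varepsilon_i$ for the sign of $p_i$. The necklace is *nullhomologous* if $\sum_i[A_i]=0$.

Cycles of this kind are familiar from torus actions on 4–manifolds [14], and the next proof is modelled on the equivariant connected sum.

**Lemma 2.** *If $\varepsilon_1,\dots,\varepsilon_{2r}\in\{\pm1\}$ have sum zero, then $(r-1)(S^2\times S^2)$ contains a nullhomologous necklace with these signs.*

*Proof.* For $r=1$, take the spheres $z_1=0$ and $z_2=0$ in $S^4\subset\mathbb C^2\times\mathbb R$. They meet in two points of opposite sign.

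For $r=2$, let $a$ and $b$ be the classes of the two factors of $S^2\times S^2$. Up to a cyclic shift, there are two sequences of signs. The sequence $(+,-,+,-)$ is realized by two parallel copies of each factor, with classes $a,\,b,\,-a,\,-b$. For $(+,+,-,-)$, let $A_1$ and $A_3$ be parallel copies of the first factor, $A_2$ the graph of the antipodal map, and $A_4$ the diagonal. The last two spheres are disjoint, and we can orient the four so that their classes are $a,\ b-a,\ a,\ -a-b$. In both cases the classes add up to zero.

Let $r>2$. After a cyclic shift we may assume that $\varepsilon_2=-\varepsilon_3$. By induction there are nullhomologous necklaces with signs $(\varepsilon_1,\varepsilon_4,\dots,\varepsilon_{2r})$ in $(r-2)(S^2\times S^2)$ and with signs $(-\varepsilon_1,\varepsilon_1,\varepsilon_2,\varepsilon_3)$ in $S^2\times S^2$. Remove a small ball around the first double point of each. The two boundary spheres contain Hopf links with opposite linking numbers. We can therefore glue them so that the oriented spheres match up, with either pairing of the components. One of the pairings replaces the entry $\varepsilon_1$ of the first sequence by $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The total homology class is still zero. $\square$

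The main result of this section is the following.

**Theorem 4.** *Let $F\subset X$ be a $\pi_1$–null surface, possibly empty, whose class $\xi$ is spherically characteristic. Let $g\colon\Sigma\to X$ satisfy*
$$\langle w_2(X)+PD(\xi),\,g_*[\Sigma]\rangle=1.$$
*Then $X'=X\#(1-\chi(\Sigma))(S^2\times S^2)$ contains a nullhomologous $\pi_1$–null torus $T$, disjoint from $F$, with the following properties.*

1. *The quadratic form $q$ of $F\cup T$ restricts on $H_1(F;\mathbb Z_2)$ to that of $F$.*
2. *There are circles $\alpha,\beta\subset T$ meeting transversely in one point such that $q(\alpha)=q(\beta)=1$.*

*Proof.* Put $r=2-\chi(\Sigma)\geq1$. The complement $\Sigma_0$ of an open disk in $\Sigma$ consists of a disk with $r$ bands attached, some of which may be twisted. Along the boundary of this disk, the feet of the bands alternate with free arcs. Number the feet $e_1,\dots,e_{2r}$ and the arcs $a_1,\dots,a_{2r}$ so that $e_i$ lies between $a_i$ and $a_{i+1}$. Give the feet signs $\varepsilon_i$ such that the two feet of each band have opposite signs. By Lemma 2, the manifold $Z=(r-1)(S^2\times S^2)$ contains a nullhomologous necklace $(A_i)$ with these signs.

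After a homotopy, $g|_{\Sigma_0}$ is the retraction onto a wedge of $r$ circles, followed by an embedding of this wedge in $X\setminus F$. Let $V\subset X\setminus F$ be a regular neighborhood of the wedge. It consists of a 0–handle and one 1–handle for each band. We form $X'=X\#Z$ inside the 0–handle and away from the necklace. Then the necklace lies in $V'=V\#Z\subset X'$.

*Construction of the torus.* For a band with feet $e_i$ and $e_j$, join $p_i$ to $p_j$ by an arc in $V'$ which runs once over the corresponding 1–handle and over no other. We may assume that these arcs are embedded and disjoint, and that their interiors miss the necklace.

A regular neighborhood of such an arc is a 4–ball $Q$ which meets the necklace in four disks. Their boundary is a split union of two Hopf links with opposite linking numbers. Hence we can identify $Q$ with $D^3\times[0,1]$ so that this oriented link is the boundary of $H\times[0,1]$, where $H\subset D^3$ is a Hopf link. Replace the four disks by the two linked tubes $H\times[0,1]$. Either pairing of the components is possible. We choose the one prescribed by the band: if a side of the band joins $a_k$ at $e_i$ to $a_l$ at $e_j$, then a tube joins $A_k$ near $p_i$ to $A_l$ near $p_j$.

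Doing this for all bands gives an embedded oriented surface $T\subset V'$. Each $A_i$ has become an annulus. These annuli and the tubes follow each other just as the arcs $a_i$ and the sides of the bands do along $\partial\Sigma_0$. Since $\partial\Sigma_0$ is a single circle, $T$ is a torus. All changes took place in balls, so $[T]=\sum_i[A_i]=0$ in $H_2(V';\mathbb Z)$.

Let $\beta$ be the middle circle of one tube, and let $\alpha$ be a circle crossing every annulus and every tube once. Then $\beta$ is nullhomotopic in $V'$. Under the identification $\pi_1(V')=\pi_1(V)$, the circle $\alpha$ is freely homotopic to $g|_{\partial\Sigma_0}$, which is nullhomotopic in $X$. Thus $T$ is $\pi_1$–null. Disks bounded by circles on $F$ can be chosen to miss the wedge, and hence $V$. This proves the first property.

*The value on $\beta$.* The circle $\beta$ is a component of $H\times\{\frac12\}$. It bounds a disk in $D^3\times\{\frac12\}$ which meets the other component once and misses $F$. The normal field of $\beta$ in $T$ points in the direction of the interval, and so it extends over this disk. Therefore $q(\beta)=1$.

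*The value on $\alpha$.* Choose an immersed annulus $C\subset V'$ which leaves $T$ normally along $\alpha$ and ends on an embedded circle $\gamma\subset\partial V$. Extend the normal field of $\alpha$ in $T$ to a nowhere vanishing normal field on $C$. For disks bounded by $\gamma$, we measure $e$ relative to this field.

Removing a neighborhood of a graph from a 4–manifold does not change the fundamental group. Hence $\gamma$ bounds an immersed disk $D\subset X\setminus\mathrm{int}\,V$, and
$$q(\alpha)=C\cdot T+e(D)+D\cdot F. \tag{2}$$

For comparison, embed $V$ in $S^4$ as a regular neighborhood of a graph, preserving the orientation. Then $\gamma$ bounds an immersed disk $D_0\subset S^4\setminus\mathrm{int}\,V$, and $V'$ embeds in $S^4\#Z=Z$. In $Z$ the torus $T$ is nullhomologous, hence characteristic. Let $q_0$ be its quadratic form there. The computation for $\beta$ took place in $V'$, so $q_0(\beta)=1$. By (1), $q_0(\alpha)q_0(\beta)=0$. Consequently
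$$0=q_0(\alpha)=C\cdot T+e(D_0). \tag{3}$$

Let $\mathfrak s$ be the spin structure on $V$ induced from $S^4$. The obstruction to extending it over $X$ is a class $w_2(X,\mathfrak s)\in H^2(X,V;\mathbb Z_2)$ which maps to $w_2(X)$. Its value on $D$ is the sum of $e(D)$ and a term depending only on $\mathfrak s$, on $\gamma$ and on the normal field. The same holds for $D_0\subset S^4$, where the obstruction vanishes. Thus
$$e(D)+e(D_0)=\langle w_2(X,\mathfrak s),[D]\rangle. \tag{4}$$

Since $\gamma$ is homotopic to $g|_{\partial\Sigma_0}$ within $V$, the class $[D]\in H_2(X,V;\mathbb Z_2)$ is the image of $g_*[\Sigma]+S$ for some spherical class $S$. As $F$ misses $V$, adding (2), (3) and (4) gives
$$q(\alpha)=\langle w_2(X)+PD(\xi),\,g_*[\Sigma]+S\rangle=1. \qquad\square$$

*Proof of Theorem 3.* Join $F$ to the torus $T$ of Theorem 4 by an ordinary tube along an arc. The resulting surface $F'$ is $\pi_1$–null and represents $\xi$. The disks used to compute $q$ can be chosen to miss the arc, so
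$$\mathrm{Arf}(F')=\mathrm{Arf}(F)+q(\alpha)q(\beta)=\mathrm{Arf}(F)+1.$$
One of $F$ and $F'$ has Arf invariant zero, and [5, Lemma 3] provides the sphere. $\square$

For $\Sigma=\mathbb RP^2$ no stabilization is needed, and we recover [6, Theorem 4]. We do not know whether the number of stabilizations is optimal in general.

A characteristic spherical class $\xi$ is stably represented by an embedded sphere if and only if $\xi\cdot\xi\equiv\sigma(X)$ mod $16$ [4, Theorem 3]. We can now settle the same question for all other classes.

**Corollary.** *A non–characteristic class $\xi\in H_2(X;\mathbb Z)$ is stably represented by an embedded sphere if and only if it is represented by a generically immersed sphere whose double point loops add up to zero in $H_1(X;\mathbb Z_2)$.*

*Proof.* By [4, Proposition 1], the second condition holds if and only if $\xi$ is represented by a $\pi_1$–null surface in some $X\#k(S^2\times S^2)$. It is therefore necessary. If $\xi$ is spherically characteristic, it is sufficient by Theorem 3. A spherical class which is not spherically characteristic is always stably represented by an embedded sphere [5, Theorem 3]. $\square$

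## 3. Fibre sums and even 4–manifolds

Suppose that the universal covering of $X$ is spin. Let $\Pi=\pi_1(X)$, and let $u\colon X\to K(\Pi,1)$ be a classifying map. Then $w_2(X)=u^*w$ for a unique $w\in H^2(\Pi;\mathbb Z_2)$, and $(\Pi,w)$ is called the *$w_2$–type* of $X$. We say that a surface $\Sigma$ *detects* $w$ if $w$ is non–zero on some map $\Sigma\to K(\Pi,1)$. Every $w\ne0$ is detected by some surface. The types called detectable in [6] are those detected by $\mathbb RP^2$, and for them the Euler characteristics below agree with those in [6, Theorems 5 and 6].

**Theorem 5.** *Let $X$ have $w_2$–type $(\Pi,w)$, and let $\Sigma$ detect $w$. Then there is a 4–manifold $Y$ of the same $w_2$–type with*
$$\sigma(Y)=\sigma(X)-8,\qquad \chi(Y)=\chi(X)+14-2\chi(\Sigma).$$

*Proof.* Since $u$ is 2–connected, the detecting map lifts to $X$ up to homotopy. Let $T\subset X'$ be the torus given by Theorem 4 for $F=\emptyset$. It is nullhomologous, so its normal bundle is trivial. Let $Y$ be the fibre sum of $X'$ and $E(1)$ along $T$. It has the stated Euler characteristic and signature, and $\pi_1(Y)=\Pi$ because $T$ is $\pi_1$–null.

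We claim that the universal covering $\tilde Y$ is spin. Put $X^\circ=X'\setminus\mathrm{int}\,\nu T$. Then $\tilde Y$ is obtained from the preimage of $X^\circ$ in $\tilde X'$ by attaching a copy of $E$ to each boundary component. Each of these components maps diffeomorphically to $P=\partial\nu T$.

Since $[T]=0$, there is a class $h\in H^1(X^\circ;\mathbb Z_2)$ with $h(\mu)=1$. Restrict the spin structure of $\tilde X'$ to the preimage of $X^\circ$, and change it by the pullback of $h$. On a boundary component, let $\ell_0$ describe the original structure and $\ell=\ell_0+h$ the new one. As $\ell_0(\mu)=1$, we have $\ell(\mu)=0$.

Choose coordinates on $T$ in which $\alpha$ and $\beta$ are coordinate circles, and let $\alpha'=\alpha\times\{1\}\subset P$. To compute $q(\alpha)$, use a disk $D$ which begins with the radial annulus from $\alpha$ to $\alpha'$. Then $h(\alpha')=D\cdot T$. Along $\alpha'$, two vectors of the Lie frame are tangent to $D$, and they make one full turn relative to a trivialization of $TD$. The other two are normal to $D$, with extension obstruction $e(D)$. Lifting $D$ to $\tilde X'$, we find $\ell_0(\alpha')=1+e(D)$. Therefore
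$$\ell(\alpha')=1+e(D)+D\cdot T=1+q(\alpha)=0.$$
The same argument applies to $\beta$, so $\ell=0$. By Lemma 1, the new spin structure extends over every copy of $E$. This proves the claim.

Let $(\Pi,w')$ be the $w_2$–type of $Y$. The classes $w$ and $w'$ both pull back to $w_2(X^\circ)$. The kernel of $H^2(X';\mathbb Z_2)\to H^2(X^\circ;\mathbb Z_2)$ is generated by $PD[T]=0$, and $H^2(\Pi;\mathbb Z_2)$ injects into $H^2(X';\mathbb Z_2)$. Hence $w'=w$. $\square$

As in [6], let $q_0(\Pi,w)$ be the least Euler characteristic of a 4–manifold with $w_2$–type $(\Pi,w)$ and signature zero.

**Theorem 6.** *Let $\Pi$ be finitely presentable and let $\Sigma$ detect $w\in H^2(\Pi;\mathbb Z_2)$. If $x$ is even, $y$ is a multiple of eight and*
$$x\ \ge\ \tfrac{11}{8}|y|+q_0(\Pi,w)+2-2\chi(\Sigma),$$
*then some 4–manifold of $w_2$–type $(\Pi,w)$ has Euler characteristic $x$ and signature $y$.*

*Proof.* Reversing the orientation if necessary, we may assume that $y\le0$. Connected sum with a K3 surface changes $(\chi,\sigma)$ by $(22,-16)$, and connected sum with $S^2\times S^2$ changes it by $(2,0)$. Both preserve the $w_2$–type. If $16\mid y$, apply these operations to a manifold attaining $q_0=q_0(\Pi,w)$.

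Otherwise $x-\frac{11}{8}|y|$ is odd. Since $q_0$ is even, this number is at least $q_0+3-2\chi(\Sigma)$. Theorem 5 provides a manifold with $\sigma=-8$ and $\chi-11=q_0+3-2\chi(\Sigma)$, to which we apply the same operations. $\square$

For Theorem 1 we use tori which are not $\pi_1$–null, so that the fibre sums also create relations.

**Theorem 7.** *Let $n$, $G$ and $m$ be as in Theorem 1. Then $(12m,-8m)$ is realized for $\mathbb Z_n\times G$.*

*Proof.* Write $G=\pi_1(N)/\langle\langle K_1,\dots,K_m\rangle\rangle$, where the $K_i$ are disjoint knots in a closed oriented 3–manifold $N$. Fix a spin structure on $N$, and give $M=S^1\times N$ a product spin structure $\mathfrak s_0$. Choose disjoint tubular neighborhoods $K_i\times D^2$ on which the spin structure of $N$ is given by the product trivialization of the tangent bundle. This is possible because one twist of the framing interchanges the two spin structures on a solid torus.

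On $U_i=S^1\times K_i\times D^2$ use complex coordinates $(\theta,t,z)$ with $|\theta|=|t|=1$ and $|z|\le1$. Let $T_i\subset U_i$ be the zero set of
$$f(\theta,t,z)=z^n-2^{-n}\theta.$$
It is a torus, parametrized by $(s,t)\mapsto(s^n,t,s/2)$. For small $\delta>0$, the boundary $P_i$ of a tubular neighborhood of $T_i$ is parametrized by
$$(s,t,\mu)\longmapsto(s^n,\ t,\ s/2+\delta\mu),\qquad |s|=|t|=|\mu|=1.$$

Let $M^\circ$ be the complement of these neighborhoods. Let $Y=M^\circ\cup E_1\cup\dots\cup E_m$ be the result of fibre summing with $E(1)$ along every $T_i$. Then $\chi(Y)=12m$ and $\sigma(Y)=-8m$. The two coordinate circles of $T_i$ represent the $n$–th power of the generator of $\pi_1(S^1)$ and the class of $K_i$. Hence $\pi_1(Y)=\mathbb Z_n\times G$.

It remains to compute $w_2(Y)$. The winding number of $f$ modulo two is a class in $H^1(U_i\setminus T_i;\mathbb Z_2)$. On $\partial U_i$ the function $f$ is homotopic to $z^n$ through nowhere vanishing functions, so this class vanishes there because $n$ is even. It therefore extends to a class $h_i\in H^1(M\setminus T_i;\mathbb Z_2)$ which vanishes outside $U_i$. On $P_i$, it takes the value $1$ on the $\mu$–circle and $0$ on the $t$–circle.

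Give $M^\circ$ the spin structure $\mathfrak s_0+\sum_ih_i$, and let $\ell_i$ describe its restriction to $P_i$. Since $\mathfrak s_0$ extends over $\nu T_i$ and $h_i(\mu)=1$, the class $\ell_i$ vanishes on the $\mu$–circle. Along the $t$–circle, the Lie frame of $P_i$ is constant in the coordinates $(\theta,t,z)$. By our choice of framing it agrees with $\mathfrak s_0$, so $\ell_i$ vanishes on the $t$–circle as well.

If $\ell_i$ were zero, then by Lemma 1 the structure $\mathfrak s_0+h_i$ would extend over the fibre sum along $T_i$ alone. That manifold has signature $-8$, so this contradicts Rokhlin's theorem. Thus $\ell_i$ is the pullback of the generator of $H^1(S^1;\mathbb Z_2)$ under the coordinate $s\colon P_i\to S^1$.

The manifolds $M^\circ$ and $E_i$ are spin, and their spin structures differ by $\ell_i$ along $P_i$. So $w_2(Y)$ is the image of $(\ell_1,\dots,\ell_m)$ under the Mayer–Vietoris coboundary. Let $W=S^1\cup_nD^2$ be the Moore space, and define $\varphi\colon Y\to W$ as follows. On $M^\circ$ it is the coordinate $\theta$. On $E_i$ it is an extension $E_i\to D^2$ of $s\colon P_i\to\partial D^2$, followed by the characteristic map of the 2–cell. These definitions agree on $P_i$, where $\theta=s^n$. By naturality of the coboundary,
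$$w_2(Y)=\varphi^*v,$$
where $v$ generates $H^2(W;\mathbb Z_2)=\mathrm{Ext}(\mathbb Z_n,\mathbb Z_2)=\mathbb Z_2$.

Since $H_2(W;\mathbb Z)=0$, the class $w_2(Y)$ vanishes on integral homology, and $Y$ is even. On first homology, $\varphi$ induces the projection $\mathbb Z_n\oplus H_1(G)\to\mathbb Z_n$. This map splits, so it induces an injection on $\mathrm{Ext}(\,\cdot\,,\mathbb Z_2)$. Hence $w_2(Y)\neq0$. $\square$

*Proof of Theorem 1.* We may assume that $y=-8j$ with $j\ge m$. Choose $m'\in\{m,m+1\}$ with $m'\equiv j$ mod $2$, so that $m'\le j$. The number $x-11j$ is at least $m$ and has the parity of $j$, so it is at least $m'$.

Apply Theorem 7 with $m'$ relations, adding a trivial one if necessary. Connected sum with $\frac12(j-m')$ K3 surfaces gives a non–spin even manifold with signature $y$ and Euler characteristic
$$12m'+11(j-m')=11j+m'\le x.$$
The difference is even and can be made up by copies of $S^2\times S^2$. $\square$

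*Proof of Theorem 2.* Write $\mathbb Z_0=\mathbb Z$. Then $\Pi=\mathbb Z_n\times G$, where $n>0$ is even and $G$ is $\mathbb Z_b\oplus\mathbb Z_c$ or $\mathbb Z^2\oplus\mathbb Z_b$ with $b,c\ge0$. In the first case, $G$ is obtained by killing one commutator in $\mathbb Z_b*\mathbb Z_c$. This free product is the fundamental group of a connected sum of two manifolds, each a lens space, $S^3$ or $S^1\times S^2$. In the second case, $G$ is the quotient of $\pi_1(T^3)$ by one element. So the first assertion is Theorem 1 with $m=1$.

For the other assertions we use coverings, as in [3]. Let $X$ be even with $\pi_1(X)=\Pi$, $\chi(X)=x$ and $\sigma(X)=y$. Let $\hat X$ be the covering corresponding to a torsion free subgroup of finite index $d$. The class $w_2(\hat X)$ vanishes on integral homology and $H_1(\hat X;\mathbb Z)$ is free, so $\hat X$ is spin. With $\rho\le3$ denoting the rank of $\Pi$, we have
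$$\sigma(\hat X)=dy,\qquad b_2(\hat X)=dx-2+2\rho.$$
The 11/8–conjecture would thus give $dx-2+2\rho\ge\frac{11}{8}d|y|$. If $\Pi$ is finite, then $\rho=0$ and $x>\frac{11}{8}|y|$. If $\Pi$ is infinite, then $d$ can be arbitrarily large and $x\ge\frac{11}{8}|y|$. This is the third assertion.

Finally let $|y|=8$, so that $|\sigma(\hat X)|=16p$ with $p=d/2$. A spin 4–manifold of signature $\pm16p\ne0$ satisfies $b_2\ge20p+2$ by the theorems of S. Donaldson [7] and M. Furuta [9]. If $8\mid p$, it satisfies $b_2\ge20p+8$ by the theorem of M. Hopkins, J. Lin, X. Shi and Z. Xu [13, Theorem 1.12]. For finite $\Pi$, the first inequality gives $dx-2\ge10d+2$. For infinite $\Pi$, choose $d$ divisible by $16$. Then the second inequality gives $dx+4\ge10d+8$. In both cases $x>10$, and hence $x\ge12$. $\square$

**Example 1.** Let $\Pi$ be any finite abelian group of even order whose minimal number of generators is $d\ge3$. Starting from a connected sum of $d-1$ lens spaces, we can apply Theorem 1 with $m=\binom{d-1}{2}$.

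On the other hand, $\Pi$ has $p$–rank $d$ for some prime $p$. Every 4–manifold with fundamental group $\Pi$ therefore satisfies
$$\chi\ \ge\ 2-2d+\dim H^2(\Pi;\mathbb Z_p)=2-2d+\tbinom{d+1}{2}=m+1.$$
So $q_0(\Pi,w)>m$ for every $w$. The infinitely many pairs on the line $x=\frac{11}{8}|y|+m$ given by Theorem 1 all lie outside the region $x\ge\frac{11}{8}|y|+q_0(\Pi,w)$ covered by [6, Theorem 6].

**Example 2.** Let $\Sigma\neq\mathbb RP^2$ be a non–orientable surface and $\Pi=\pi_1(\Sigma)$. The non–zero class $w\in H^2(\Pi;\mathbb Z_2)$ is not detectable in the sense of [6], since $\Pi$ is torsion free. It is of course detected by $\Sigma$. As $H_2(\Pi;\mathbb Z)=0$, all manifolds of type $(\Pi,w)$ are even and non–spin. A suitable $S^2$–bundle over $\Sigma$ has this type, so $q_0(\Pi,w)\le2\chi(\Sigma)$. By Theorem 6, every pair with $x$ even, $8\mid y$ and $x\ge\frac{11}{8}|y|+2$ is realized for $\Pi$.
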